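\documentclass[11pt, a4paper,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\NC}{\mathrm{NC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\title{Faithful categorical actions of complex braid groups}
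\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce analogues of zigzag algebras and Rouquier complexes for the complex reflection groups $G(d,d,n)$, $G_{29}$, $G_{33}$ and $G_{34}$, using differentials $\partial$ with $\partial^d=0$. We obtain an action of the complex braid group on a triangulated category, categorifying the reflection representation of the Hecke algebra, and we prove that it is faithful. Together with known results, this gives a faithful categorical action of every irreducible complex braid group of rank at least four. We also realize the noncrossing partition lattices of the above groups by subcategories generated by exceptional sequences.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our goal is to let braid groups of complex reflection groups act faithfully on triangulated categories, by analogues of Rouquier complexes.

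The Artin--Tits group of a Coxeter group acts on the homotopy category of Soergel bimodules \cite{Rouq}, and the action is faithful when the Coxeter group is finite \cite{KS, Jensen}. There is also a much smaller action, on complexes of projective modules over a zigzag algebra, which categorifies the Burau representation \cite{KS, RZ, ST}. It is already faithful in type $A$ \cite{KS}, and in types $D$ and $E$ \cite{BT}. Licata and Queffelec \cite{LQ} showed how to read the dual Garside structure from it. Outside the simply laced case, one replaces vector spaces by objects of a fusion category \cite{HL}.

Complex reflection groups also have braid groups and Hecke algebras \cite{BMR}. This was one of the reasons which led Gobet and Thiel \cite{GT} to look for Soergel bimodules in the complex setting. They constructed a category of this kind for cyclic groups. Lacabanne, Tubbenhauer and Vaz \cite{LTV} later studied algebras and asymptotic categories attached to one family of characters of $G(d,d,n)$.

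Many complex braid groups embed into Artin--Tits groups of spherical type, and inherit faithful actions from them. In rank at least three, this holds for $G(de,e,n)$ with $d>1$, for $G_{25}$, $G_{26}$, $G_{32}$ \cite{BMR}, and for $G_{31}$ \cite{Bes}. The other irreducible non-real groups of rank at least three are
$$G(d,d,n)\ \ (d\geq 3),\qquad G_{24},\ G_{27},\ G_{29},\ G_{33},\ G_{34}.$$
We know of no earlier faithful action of the above kind for them. One difficulty is that the inner products of their roots are not real, so they are not Euler characteristics of complexes of vector spaces.

We treat all these groups except $G_{24}$ and $G_{27}$, which have rank three. To do so, we replace complexes by \emph{$d$-complexes}, in which $\partial^d=0$. Their Euler characteristics lie in $\Z[\zeta]$, where $\zeta=e^{2\pi i/d}$. Their tensor products follow the rule $C_1C_i=C_{i+1}+sC_{i-1}$ which governs the Grothendieck ring of \cite{GT}. Thus the fusion rules found in rank one become those of the coefficients in higher rank.

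To each group $W$ of rank $n$ under consideration we attach a finite-dimensional algebra $Z$ with such a differential. It defines a triangulated category $\cC$ with finite-dimensional morphism spaces, and two-term complexes of bimodules $T_1,\dots,T_n$ (see Section~\ref{sec:bim}). Write $\Br$ for the braid group of $W$ and $\sigma_1,\dots,\sigma_n$ for its standard generators. Our main result is the following (see Propositions~\ref{prop:action} and~\ref{prop:K0}, and Theorem~\ref{thm:faithful}).

\begin{thm}[Faithful categorical action]\label{thm:main}
Let $W$ be $G(d,d,n)$ with $d,n\geq 3$, or $G_{29}$ with $d=4$, or $G_{33}$ or $G_{34}$ with $d=3$.
\begin{enumerate}
\item The assignment $\sigma_i\mapsto T_i$ extends to a homomorphism $b\mapsto\Phi_b$ from $\Br$ to the group of isomorphism classes of triangulated autoequivalences of $\cC$.
\item The group $K_0(\cC)$ is free of rank $n$ over $\Z[q^{\pm1},\rho]/(1+\rho+\dots+\rho^{d-1})$, and $\Br$ acts on it through the Hecke algebra of $W$. At $\rho=\zeta$ and $q=1$, one recovers the reflection representation of $W$.
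\item The action is faithful. More precisely, there is a subcategory $\cU\subseteq\cC$ such that $\Phi_b(\cU)\subseteq\cU$ if and only if $b$ lies in the dual braid monoid.
\end{enumerate}
\end{thm}

Combining this with the results recalled above, we get:

\begin{coro}
The braid group of every irreducible complex reflection group of rank at least three, other than $G_{24}$ and $G_{27}$, acts faithfully by complexes of bimodules on a triangulated category with finite-dimensional morphism spaces.
\end{coro}

Faithfulness is deduced from a second result. For simply laced Weyl groups, Ingalls and Thomas \cite{IT} realized noncrossing partitions as subcategories of quiver representations. We obtain a complex counterpart (see Corollary~\ref{cor:hurwitz} and Theorem~\ref{thm:meet}). Let $c$ be a Coxeter element of $W$, and $\NC$ the lattice of noncrossing partitions below it.

\begin{thm}[Categorification of noncrossing partitions]
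Let $W$ be as in Theorem~\ref{thm:main}. There is an exceptional sequence in $\cC$ whose iterated mutations, taken up to shifts, are in bijection with the reduced factorizations of $c$ into reflections. Their initial segments generate subcategories $\cD_u$, $u\in\NC$. The map $u\mapsto\cD_u$ is an embedding of posets, and $\cD_u\cap\cD_v=\cD_{u\wedge v}$.
\end{thm}

Several of our tools come from earlier work. Homological algebra with $d$-complexes is due to Kapranov \cite{Kap}, and is an instance of the hopfological algebra of Khovanov and Qi \cite{Kho, Qi}. Qi and Sussan \cite{QS} put $p$-differentials on zigzag algebras of type $A$; there the root of unity is the Hecke parameter. We borrow from \cite{LQ} the grading defined by an orientation and its link with the dual braid monoid. Lemma~\ref{lem:reflection} adapts the reflection functors of \cite{BGP}; see \cite{EH} for a version over fusion categories. The link between periodic mutations and Chebyshev polynomials also appears in \cite{DKS}.

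Note that we categorify one representation of the Hecke algebra, and not the algebra itself. Our actions are weak ones, meaning that the relations hold up to isomorphism of functors. The groups $G_{24}$ and $G_{27}$ remain open.

\section{Complex braid groups and noncrossing partitions}\label{sec:nc}

In this section, we state the known results on $W$ and $\Br$ which we use, and prove one combinatorial lemma. From now on $W$, $d$ and $n$ are as in Theorem~\ref{thm:main}.

Let $\Gamma$ be the graph on $n$ vertices obtained from a triangle $x,y,z$ by attaching
\begin{itemize}
\item for $G(d,d,n)$, a path of $n-3$ vertices at $x$;
\item for $G_{29}$, one vertex at $y$;
\item for $G_{33}$, one vertex at $x$ and one at $y$;
\item for $G_{34}$, one vertex at $x$ and a path of two vertices at $y$.
\end{itemize}
Set $m_{yz}=d$, set $m_{ij}=3$ for the other edges, and $m_{ij}=2$ for non-adjacent $i\neq j$. Up to Galois conjugation, which affects nothing below, the reflection representation $V$ of $W$ has a basis of roots $\alpha_i$ with the following Hermitian products \cite{Coh}. We have $(\alpha_i,\alpha_i)=2$ and $(\alpha_y,\alpha_z)=1+\zeta$. The product is $1$ on the other edges, and $0$ for non-adjacent vertices. The corresponding reflections $s_i$ generate $W$, and all reflections of $W$ have order two.

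Let $\ell(w)$ be the least number of reflections with product $w$. A factorization of this length is called \emph{reduced}. Write $u\leq w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. Since $\ell$ is invariant under conjugation, this is equivalent to $\ell(wu^{-1})+\ell(u)=\ell(w)$. For the same reason, the product of any subword of a reduced factorization of $w$ is $\leq w$. A \emph{Hurwitz move} replaces two consecutive factors $(r,r')$ by $(rr'r,r)$.

The next theorem is due to Brou\'e--Malle--Rouquier \cite{BMR} and Bessis--Corran \cite{BC} for $G(d,d,n)$. For the other groups it is due to Bessis--Michel \cite{BM} and Bessis \cite{Bes}.

\begin{thm}\label{thm:known}
The group $\Br$ is presented by generators $\sigma_i$ lifting the $s_i$, the braid relations $\sigma_i\sigma_j\cdots=\sigma_j\sigma_i\cdots$ with $m_{ij}$ factors on each side, and the relation
\begin{equation}\label{eq:six}
(\sigma_x\sigma_y\sigma_z)^2=(\sigma_y\sigma_z\sigma_x)^2.
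\end{equation}
When $d=3$, one also lists $(\sigma_x\sigma_y\sigma_z)^2=(\sigma_z\sigma_x\sigma_y)^2$. The vertices can be numbered $1,\dots,n$, with $x<y<z$, so that $c=s_1\cdots s_n$ is a Coxeter element and the following hold.
\begin{enumerate}
\item The poset $\NC=\{u\mid u\leq c\}$ is a lattice. Hurwitz moves act transitively on the reduced factorizations of $c$.
\item There is a lift $\NC\to\Br$, $u\mapsto\mathbf u$, which sends $s_i$ to $\sigma_i$, and sends $uv$ to $\mathbf u\mathbf v$ whenever $u\leq uv\leq c$.
\item These lifts generate a Garside monoid $\Br^+$, the \emph{dual braid monoid}. In particular, left divisibility is a lattice order on $\Br^+$, the lift preserves joins, $\ell$ extends to an additive length on $\Br^+$, and every element of $\Br$ has the form $a^{-1}b$ with $a,b\in\Br^+$.
\end{enumerate}
\end{thm}

We fix such a numbering. For $u\in\NC$, let $W_u$ be the pointwise stabilizer of the fixed space $\Fix(u)\subseteq V$. We need four more facts.
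\begin{enumerate}
\item[(F1)] For $u,v\in\NC$, the codimension of $\Fix(u)$ is $\ell(u)$, and $u\leq v$ if and only if $\Fix(u)\supseteq\Fix(v)$ (see \cite{BW}, \cite{Bes} and \cite[Section 6]{LM}).
\item[(F2)] Every $u\in\NC$ is a Coxeter element of $W_u$. The factors of any reduced factorization of $u$ generate $W_u$ \cite{Bes, Rip}.
\item[(F3)] Write the coordinates on $\C^{m+1}$ as $X_1,\dots,X_m,X_*$, and set $X_{i+m}=\zeta^{\pm1}X_i$ for $i\in\Z$, with a suitable fixed sign. Up to conjugacy, the reflections below a Coxeter element of $G(d,d,m+1)$ are those with hyperplanes $X_i=X_*$, and $X_i=X_j$ for $0<j-i<m$ \cite{BC}. There are $30$ reflections below a Coxeter element of $G_{33}$, and $56$ for $G_{34}$ \cite{BM}.
\item[(F4)] Up to conjugacy, the proper irreducible non-real parabolic subgroups are as follows \cite{OT}. In $G(d,d,n)$ they are the $G(d,d,l)$ with $3\leq l<n$. In $G_{29}$ there is only $G(4,4,3)$. In $G_{33}$ they are $G(3,3,3)$ and $G(3,3,4)$. In $G_{34}$ they are these two, $G(3,3,5)$ and $G_{33}$.
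\end{enumerate}

\begin{lemma}\label{lem:common}
Let $u,v<w$ in $\NC$, with $W_u$, $W_v$ and $W_w$ irreducible and non-real. There are $u',v'$ with $u\leq u'<w$ and $v\leq v'<w$, and a reflection lying below both $u'$ and $v'$.
\end{lemma}

\begin{proof}
Take a reduced factorization of $u^{-1}w$. By (F2) and the irreducibility of $W_w$, one of its factors $r$ does not centralize $W_u$. Then $u<ur\leq w$, and $W_{ur}$ is irreducible and non-real. Repeating this, we may assume that $\ell(u)=\ell(v)=\ell(w)-1$. We look for a reflection below $u$ and $v$.

If $W_u$ and $W_v$ both have type $G_{33}$, it exists because $30+30>56$. Otherwise we may assume that $W_u$ has type $G(d,d,l)$. We use coordinates in which it acts in the standard way on the first $l$ of them. Write $\Fix(v)=\Fix(w)\oplus\C\beta$. By (F1), it suffices to find a reflection $r\leq u$ fixing $\beta$. By (F3), there is one in each of the following situations:
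\begin{enumerate}
\item[(i)] two of $\beta_1,\dots,\beta_l$ vanish;
\item[(ii)] $\beta_1^d=\dots=\beta_l^d$;
\item[(iii)] $d=3$, and three of $\beta_1^3,\dots,\beta_l^3$ are equal.
\end{enumerate}
This is immediate, except in (iii) when $X_*$ is not among the three coordinates. In that case there are three points $i\in\Z/3m\Z$, distinct modulo $m=l-1$, at which $X_i(\beta)$ takes the same value. The three gaps between them add up to $3m$ and differ from $m$. One of them is therefore less than $m$, as required.

If $W_w=G(d,d,l+1)$, we can take for $\beta$ a coordinate vector, and (i) holds.

The group $G_{29}$ is generated by $G(4,4,4)$ and the reflection with root $(1,1,1,1)$. The orbit of a coordinate axis consists of the four axes and of $16$ lines spanned by vectors whose entries are fourth roots of unity. So if $W_w=G_{29}$, then (i) or (ii) holds.

The group $G_{34}$ is generated by $G(3,3,6)$ and the reflection with root $(1,\dots,1)$. Up to scalars, permutations, and multiplication of the entries by cube roots of unity, its roots and the images of a coordinate vector are (see \cite{CS})
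\begin{gather*}
(1,-1,0,0,0,0),\quad (1,1,1,1,1,1),\\
(1,0,0,0,0,0),\quad (1,1,1,0,0,0),\quad(-2,1,1,1,1,1).
\end{gather*}
Any four entries of such a vector satisfy (i) or (iii). Now let $W_w$ be $G_{34}$ or its parabolic subgroup $G_{33}$. Then $l\geq4$, and $W_v$ has type $G(3,3,4)$, $G(3,3,5)$ or $G_{33}$. In the first two cases its fixed space in $\C^6$ is spanned by images of coordinate vectors. In the third it is spanned by a root. Hence $\beta$ can be chosen in the above list.
\end{proof}

\section{Zigzag algebras with a $d$-differential and their bimodules}\label{sec:bim}

In this section, we define the category $\cC$ and the functors $T_i$. We begin with the coefficients.

A \emph{$d$-complex} is a finite-dimensional $\Z$-graded complex vector space, with an endomorphism $\partial$ of degree one such that $\partial^d=0$. We write $|a|$ for the degree of $a$. Morphisms have degree zero and commute with $\partial$. By the $\zeta$-binomial formula, the rule
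\begin{equation}\label{eq:leibniz}
\partial(a\ot b)=\partial a\ot b+\zeta^{|a|}a\ot\partial b
\end{equation}
makes $d$-complexes into a monoidal category $\cF$, with unit $\one$. The dual space $U^\vee$ of a $d$-complex has a unique differential for which the evaluation $U\ot U^\vee\to\one$ is a morphism.

Let $S^i$ be a line in degree $i$. Let $J_k$ be a single Jordan block in degrees $0,\dots,k$. The indecomposable objects of $\cF$ are the $S^i\ot J_k\cong J_k\ot S^i$ with $0\leq k\leq d-1$. Those with $k=d-1$ are both the projective and the injective ones, and they span a tensor ideal. The stable category $\cK$ of $\cF$ is therefore monoidal and triangulated. We denote suspensions by $\Sigma$; here $\Sigma J_k\cong S^{k+1-d}\ot J_{d-2-k}$ for $k\leq d-2$. We have $K_0(\cK)=\Z[\rho]/(1+\rho+\dots+\rho^{d-1})$, where $\rho$ is the class of $S^1$.

Define a function $\delta$ on objects of $\cK$, additive on direct sums, by
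$$\delta(S^i\ot J_k)=\frac{\sin((k+1)\pi/d)}{\sin(\pi/d)}.$$
It is positive on non-zero objects, and invariant under $\Sigma$ and duality. Moreover $\delta(U)=1$ if and only if $U$ is isomorphic to some $S^i$ or $\Sigma S^i$.

\begin{lemma}\label{lem:K}
Let $U,U'\in\cK$.
\begin{enumerate}
\item We have $\delta(U\ot U')=\delta(U)\delta(U')$.
\item Let $f$ be a morphism of $\cK$. If $U\neq0$ and $\mathrm{id}_U\ot f$ is a split monomorphism, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the well-known fusion rule (see \cite{Cib})
\begin{equation}\label{eq:fusion}
J_1\ot J_k\cong J_{k+1}\oplus (S^1\ot J_{k-1}),\qquad 1\leq k\leq d-2.
\end{equation}
To check it, note that $\partial^{k+1}$ maps degree $0$ to degree $k+1$ by the non-zero scalar $1+\zeta+\dots+\zeta^k$. Moreover, $\partial$ is bijective between consecutive degrees in the range $1,\dots,k$.

By \eqref{eq:fusion}, part (1) holds for $U=J_1$. It clearly holds for $U=S^{\pm1}$, and these three objects generate the split Grothendieck ring. This proves (1). If $U\neq0$, repeated use of \eqref{eq:fusion} gives an object $U''$ such that $\one$ is a summand of $U''\ot U$. Then $f$ is a direct summand of the split monomorphism $\mathrm{id}_{U''\ot U}\ot f$, which proves (2).
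\end{proof}

\begin{definition}
Let $A$ be the graded algebra with the following basis: orthogonal idempotents $e_1,\dots,e_n$; an element $a_{ij}\in e_iAe_j$ of degree zero for each edge $i<j$ of $\Gamma$; and one element $a'_{yz}\in e_yAe_z$ of degree one. We set
$$a_{xy}a_{yz}=a_{xz},\qquad \partial a_{yz}=a'_{yz}.$$
All other products of non-idempotent basis elements are zero, and $\partial$ kills all other basis elements.

The \emph{zigzag algebra} is $Z=A\oplus A^\vee$, where $A^\vee A^\vee=0$ and
$$(af)(b)=f(ba),\qquad (fa)(b)=\zeta^{|a|}f(ab)\qquad(a,b\in A,\ f\in A^\vee).$$
It has a second grading, called \emph{weight}, with $A$ in weight $0$ and $A^\vee$ in weight $1$.
\end{definition}

The differential on $A^\vee$ is $(\partial f)(b)=-\zeta^{-|b|}f(\partial b)$. Using that $f(b)=0$ unless $|f|+|b|=0$, one checks directly that the multiplication of $Z$ is a morphism in $\cF$. The form $\tr(a+f)=f(1)$ is non-degenerate and satisfies
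\begin{equation}\label{eq:trace}
\tr\circ\,\partial=0,\qquad \tr(\eta\xi)=\zeta^{|\xi|}\tr(\xi\eta)\qquad(\xi,\eta\in Z).
\end{equation}

A \emph{module} is a finite-dimensional weight-graded left $Z$-module in $\cF$, with $\partial$ preserving weights. We write $M(k)$ for $M$ with weights raised by $k$. Let $\cE$ be the exact category of modules which are projective over $Z$ once $\partial$ is forgotten. It contains $P_i=Ze_i$, and it is stable under $M\mapsto M\ot U$ for $U\in\cF$.

For $M,N\in\cE$, let $[M,N]$ be the space of weight-preserving $Z$-linear maps of all degrees. We write such maps on the right of their arguments. The identity $\partial(mf)=(\partial m)f+\zeta^{|m|}m(\partial f)$ makes $[M,N]$ a $d$-complex. Evaluation and composition are then morphisms, and we have
\begin{equation}\label{eq:adj}
\begin{gathered}
\Hom(M\ot U,N)=\Hom(U,[M,N]),\\
[M\ot U,N\ot U']=U^\vee\ot[M,N]\ot U'.
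\end{gathered}
\end{equation}
The $d$-complex $[P_i(k),N]$ is the weight $k$ part of $e_iN$. In particular $[P_i,P_j]=e_iAe_j$.

Exact sequences in $\cE$ split over $Z$, so $[-,-]$ is exact in both variables. By \eqref{eq:adj}, the module $M\ot U$ is projective and injective in $\cE$ whenever $U$ is projective. Every $M$ is an admissible quotient and an admissible subobject of such a module. Hence $\cE$ is a Frobenius category.

\begin{definition}
We let $\cC$ be the stable category of $\cE$.
\end{definition}

It is triangulated and Krull--Schmidt, with finite-dimensional morphism spaces. By \cite{KV}, it is also the quotient of $D^b(\cE)$ by the bounded complexes of projective objects, and the same holds for $\cK$ and $\cF$. We may thus represent objects by ordinary bounded complexes, and take ordinary cones. The functors $\ot$ and $[-,-]$ descend to triangulated bifunctors $\cC\times\cK\to\cC$ and $\cC^{\mathrm{op}}\times\cC\to\cK$, which still satisfy \eqref{eq:adj}. From now on, an equation such as $[M,N]=0$ is meant in $\cK$.

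\begin{lemma}\label{lem:duality}
For $M,N\in\cC$ we have $[N(1),M]\cong[M,N]^\vee$.
\end{lemma}

\begin{proof}
We may assume that $M,N\in\cE$. On $\Hom_Z(M,M)=\Hom_Z(M,Z)\ot_ZM$, consider the form $\varphi\ot m\mapsto\zeta^{|m|}\tr(m\varphi)$. It is well defined by \eqref{eq:trace}. It sends $\partial(\varphi\ot m)$ to $\tr\partial(m\varphi)=0$. Combining it with composition, we get a morphism $[M,N]\ot[N,M(-1)]\to\one$. Whether this pairing is perfect depends only on the underlying graded $Z$-modules. So we may take shifts of the $P_i$, for which it is a non-zero multiple of the pairing given by $\tr$.
\end{proof}

For a bounded complex $E$, define the \emph{twist} along $E$ by
$$T_E(M)=\Cone\Bigl(\bigoplus_{k\in\Z}E(k)\ot[E(k),M]\longrightarrow M\Bigr).$$
This is a triangulated endofunctor of $\cC$, commuting with $(1)$ and with $-\ot U$. We set $T_i=T_{P_i}$. Thus $T_i$ is the tensor product with the complex of bimodules $B_i\to Z$, where $B_i=Ze_i\ot e_iZ$. Since $e_iZe_i=\one\oplus\one(1)$, we have, as for Soergel bimodules,
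\begin{equation}\label{eq:quadratic}
B_i\ot_ZB_i\cong B_i\oplus B_i(1).
\end{equation}
The proof of the next lemma follows the classical case \cite{KS, RZ, ST}.

\begin{lemma}\label{lem:twists}
\begin{enumerate}
\item Each $T_i$ is an equivalence.
\item Up to isomorphism, $T_E$ depends only on the isomorphism class of $E$ in $\cC$. Moreover $T_{E\ot U}\cong T_E$ if $\delta(U)=1$.
\item If $T_E$ is an equivalence, then $T_ET_F\cong T_{T_E(F)}T_E$ for all $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose homogeneous bases $(\xi_k)$ of $e_iZ$ and $(\eta_k)$ of $Ze_i$, dual for $(\xi,\eta)\mapsto\tr(\xi\eta)$. The element $\gamma=\sum\eta_k\ot\xi_k$ is characterized by $\sum\tr(\xi\eta_k)\xi_k=\xi$ for all $\xi$. It follows that $\gamma$ is central and that $\partial\gamma=0$. So it defines a complex of bimodules $Z\to B_i(-1)$. The tensor product of this complex with $B_i\to Z$, in either order, has the form
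$$B_i\longrightarrow Z\oplus (B_i\ot_ZB_i)(-1)\longrightarrow B_i(-1).$$
The first map has a retraction, given by applying $\tr$ to the middle factor $e_iZe_i$. The second has a section, given by inserting $e_i$ there. By \eqref{eq:quadratic} and the Krull--Schmidt property, the complex is homotopy equivalent to $Z$.

(2) Let $E\to E'$ be a chain map which is invertible in $\cC$. The maps $E\ot[E,M]\leftarrow E\ot[E',M]\to E'\ot[E',M]$ are natural, commute with evaluation, and are invertible in $\cC$. This gives $T_E\cong T_{E'}$. The formula for $T_E$ is unchanged when $E$ is replaced by $E\ot S^i$ or $\Sigma E$.

(3) The natural map $[F(k),M]\to[T_EF(k),T_EM]$ is invertible in $\cK$, by \eqref{eq:adj} and the Yoneda lemma. It induces the required isomorphism on cones.
\end{proof}

\section{Exceptional sequences and braid relations}

In this section, we prove the first two parts of Theorem~\ref{thm:main}. For a family $\mathcal X$ of objects of $\cC$, let $\langle\mathcal X\rangle$ be the smallest thick subcategory containing $\mathcal X$ and stable under all the functors $-\ot U$. We do not require stability under weight shifts. Let $\mathcal X^\perp$ consist of the $M$ with $[X,M]=0$ for all $X\in\mathcal X$.

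Set $\cD=\langle P_1,\dots,P_n\rangle$. Since $Z$ lives in weights $0$ and $1$, we have
\begin{equation}\label{eq:weights}
[M(k),N]=0\quad\text{for }M,N\in\cD\text{ and }k\neq0,1.
\end{equation}

\begin{definition}
An object $E\in\cD$ is \emph{exceptional} if $[E,E]\cong\one$. A sequence $(E_1,\dots,E_l)$ of such objects is \emph{exceptional} if $[E_j,E_i]=0$ for $i<j$. A \emph{shift} of $E$ is an object $E\ot U$ with $\delta(U)=1$.
\end{definition}

For example, $(P_1,\dots,P_n)$ is exceptional. The usual properties of mutations \cite{Bon} follow from \eqref{eq:adj}; we recall them.

If $E$ is exceptional, then $U\mapsto E\ot U$ is an equivalence $\cK\to\langle E\rangle$. By Lemma~\ref{lem:K}(1), the exceptional objects of $\langle E\rangle$ are the shifts of $E$. Set
$$L_EM=\Cone(E\ot[E,M]\to M),$$
so that $[E,L_EM]=0$. If $(E,F)$ is an exceptional pair, then
\begin{equation}\label{eq:mutation}
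[L_EF,L_EF]\cong[F,L_EF]\cong[F,F],\qquad [L_EF,E]\cong\Sigma^{-1}[E,F]^\vee.
\end{equation}
A \emph{mutation} replaces two consecutive terms $(E,F)$ of an exceptional sequence by $(L_EF,E)$. The result is an exceptional sequence generating the same subcategory.

For an exceptional sequence $(E_1,\dots,E_l)$, the functor $L_{E_l}$ kills $E_l$ and fixes the other terms. Hence
\begin{equation}\label{eq:perp}
\langle E_1,\dots,E_l\rangle\cap\{E_{k+1},\dots,E_l\}^\perp=\langle E_1,\dots,E_k\rangle.
\end{equation}
Moreover, every $M\in\cC$ fits into a triangle $M'\to M\to L_{E_1}\cdots L_{E_l}M$. The third term lies in $\{E_1,\dots,E_l\}^\perp$, and $M'$ is an iterated extension of objects $E_i\ot U_i$.

Finally, if $(E,F)$ is an exceptional pair, then $T_EF\cong L_EF$ by \eqref{eq:weights} and Lemma~\ref{lem:duality}. When $T_E$ is an equivalence, Lemma~\ref{lem:twists}(3) gives
\begin{equation}\label{eq:hurwitz}
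T_{L_EF}\cong T_ET_FT_E^{-1}.
\end{equation}

The following lemma is used both for the braid relations and for faithfulness. A \emph{block} is a finite family $\sE$ of exceptional objects with $[E,E']=0$ for any two distinct members. We write $L_\sE$ for the composite of the $L_E$, $E\in\sE$.

Let $\sE_1$ and $\sE_0$ be blocks, indexed by $I_1$ and $I_0$, whose concatenation $(\sE_1,\sE_0)$ is exceptional. Define $\sE_{k+1}=L_{\sE_k}\sE_{k-1}$ termwise. The computation \eqref{eq:mutation} shows that $\sE_{k+1}$ is a block, and $(\sE_{k+1},\sE_k)$ is obtained from $(\sE_1,\sE_0)$ by mutations. Let $H$ be the symmetric matrix indexed by $I=I_1\sqcup I_0$, with entries $\delta[E,F]$ for $E\in\sE_1$ and $F\in\sE_0$, and with zeros on $I_1\times I_1$ and $I_0\times I_0$. By \eqref{eq:mutation}, every pair $(\sE_{k+1},\sE_k)$ gives the same matrix.

\begin{lemma}[Reflection lemma]\label{lem:reflection}
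Let $M\in\langle\sE_1,\sE_0\rangle$ and $N\in\cC$ satisfy $[N,M]=0$. Let $\mu_k\in\mathbb R_{\geq0}^I$ be the vector $(\delta[E,M])_{E\in\sE_k}$, extended by zero. If $k\geq1$ and $[N,E]\neq0$ for all $E\in\sE_{k+1}$, then
$$\mu_{k+1}+\mu_{k-1}=H\mu_k.$$
\end{lemma}

\begin{proof}
Set $M''=\bigoplus_{F\in\sE_k}F\ot[F,M]$, and complete the evaluation map to a triangle
$$M'\xrightarrow{\ g\ }M''\longrightarrow M.$$
By \eqref{eq:perp} we have $M'\in\langle\sE_{k+1}\rangle$, so $M'\cong\bigoplus_{E\in\sE_{k+1}}E\ot[E,M']$. Fix $E=L_{\sE_k}G$ with $G\in\sE_{k-1}$. Since $M'\in\sE_k^\perp$ and $[G,M'']=0$, we have
$$[E,M']\cong[G,M']\cong\Sigma^{-1}[G,M].$$

Let $f=[E,g]$. The restriction of $g$ to the summand $E\ot[E,M']$ factors as
$$E\ot[E,M']\xrightarrow{\ \mathrm{id}\ot f\ }E\ot[E,M'']\longrightarrow M''.$$
As $[N,M]=0$, the morphism $[N,g]$ is invertible. Applying $[N,-]$ to the factorization, we see that $\mathrm{id}_{[N,E]}\ot f$ is a split monomorphism. By Lemma~\ref{lem:K}(2), so is $f$. Its cone is $[E,M]$, whence
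$$\delta[E,M]+\delta[G,M]=\delta[E,M'']=\sum_{F\in\sE_k}\delta[E,F]\,\delta[F,M].\qedhere$$
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $(E_1,E_0)$ be an exceptional pair. Set $E_{k+1}=L_{E_k}E_{k-1}$ and $\lambda=\delta[E_1,E_0]$. Let $m\geq1$ be minimal such that $E_{m+1}$ is a shift of $E_1$, with $m=\infty$ if there is no such integer. Then $m$ is finite if and only if $\lambda<2$, and in that case $\lambda=2\cos(\pi/m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:perp}, the object $E_{k+1}$ is a shift of $E_1$ if and only if $[E_0,E_{k+1}]=0$. Apply Lemma~\ref{lem:reflection} with $N=E_0$ and $M=E_1$. The non-negative numbers $\mu_k=\delta[E_k,E_1]$ satisfy
$$\mu_0=0,\qquad\mu_1=1,\qquad\mu_{k+1}=\lambda\mu_k-\mu_{k-1}\quad(1\leq k<m).$$
If $m$ is finite, then $\mu_m=\delta[E_m,E_{m+1}]=0$. For $\lambda\geq2$ the recursion gives an increasing sequence, so $m=\infty$. For $\lambda=2\cos\theta$ with $0<\theta\leq\pi/2$, it gives $\mu_k=\sin(k\theta)/\sin\theta$. Non-negativity then forces $m$ to be finite, and $\mu_m=0$ forces $\theta=\pi/m$.
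\end{proof}

\begin{coro}\label{cor:braid}
Let $(E,F)$ be an exceptional pair such that $T_E$ and $T_F$ are equivalences. If $\delta[E,F]=2\cos(\pi/m)$, then $T_E$ and $T_F$ satisfy the braid relation with $m$ factors on each side.
\end{coro}

\begin{proof}
Take $(E_1,E_0)=(E,F)$ and let $t_k$ be the isomorphism class of $T_{E_k}$. By \eqref{eq:hurwitz} we have $t_{k+1}t_k=t_kt_{k-1}$. By Lemmas~\ref{lem:ranktwo} and~\ref{lem:twists}(2) we have $t_{m+1}=t_1$, hence $t_m=t_0$. Written in terms of $t_1$ and $t_0$, this is the braid relation.
\end{proof}

\begin{prop}[Braid group action]\label{prop:action}
The equivalences $T_i$ satisfy the defining relations of $\Br$ up to isomorphism.
\end{prop}

\begin{proof}
For $i<j$, the $d$-complex $[P_i,P_j]=e_iAe_j$ is $J_1$ if $(i,j)=(y,z)$. It is $\one$ for the other edges, and $0$ otherwise. So $\delta[P_i,P_j]=2\cos(\pi/m_{ij})$, and the braid relations follow from Corollary~\ref{cor:braid}.

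Let $E=L_{P_y}P_z$. The pair $(P_x,E)$ is exceptional, and $[P_x,E]$ is the cone of the multiplication $e_xAe_y\ot e_yAe_z\to e_xAe_z$. This map is the surjection $J_1\to\one$, whose kernel is $S^1$. Hence $\delta[P_x,E]=1$.

Write $s,t_0,t_1,t_2$ for the classes of $T_x,T_z,T_y,T_E$, and set $\tau=t_1t_0=t_2t_1$. By Corollary~\ref{cor:braid} we have $st_ks=t_kst_k$ for $k=0,1,2$. For $k=0,1$, it follows that
\begin{equation}\label{eq:conj}
(s\tau s)\,t_k=st_{k+1}\,t_kst_k=st_{k+1}s\,t_ks=t_{k+1}\,(s\tau s).
\end{equation}
Therefore $(s\tau s)t_1t_0=t_2t_1(s\tau s)$, which is \eqref{eq:six}. (This computation also underlies the presentation in \cite{CP}.)

If $d=3$, then $\tau=t_0t_2$ as well, so $\tau t_1=t_0\tau$. By \eqref{eq:conj}, $t_0$ then commutes with $(\tau s)^2=(s\tau)^2$. Hence $(s\tau)^2=t_0(s\tau)^2t_0^{-1}=(t_0st_1)^2$, which is the remaining relation.
\end{proof}

We write $\Phi_b$ for the equivalence attached to $b\in\Br$.

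\begin{prop}[Grothendieck group]\label{prop:K0}
Let $q$ act on $K_0(\cC)$ by the weight shift $(1)$. The classes of the $P_i$ form a basis of $K_0(\cC)$ over $K_0(\cK)[q^{\pm1}]$, and $(T_i-1)(T_i+q)=0$ on this module. Specializing to $\rho=\zeta$ and $q=1$ gives $V$, with $P_i$ corresponding to $\alpha_i$ and $T_i$ to $s_i$.
\end{prop}

\begin{proof}
Let $0\neq M\in\cE$. Take the lowest weight $k$ of $M$, and the largest $i$ such that $U=e_iM_k\neq0$. Then $U$ meets $\mathrm{rad}(Z)M$ trivially. So the evaluation $P_i(k)\ot U\to M$ is injective, with cokernel in $\cE$. By induction on the dimension, the classes of the $P_i$ span. They are independent because the functor $M\mapsto M/\mathrm{rad}(Z)M$ is exact on $\cE$ and commutes with $-\ot U$.

The quadratic relation follows from \eqref{eq:quadratic}. Finally, $T_i$ subtracts from the class of $P_j$ the class of $P_i\ot e_iZe_j$, and the class of $e_iZe_j$ specializes to $(\alpha_i,\alpha_j)$.
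\end{proof}

\section{Subcategories attached to noncrossing partitions}

In this section, we define the categories $\cD_u$ and compute their intersections.

\begin{lemma}\label{lem:lift}
For each reduced factorization $c=r_1\cdots r_n$, there is an exceptional sequence $(E_1,\dots,E_n)$, obtained from $(P_1,\dots,P_n)$ by mutations, such that $T_{E_i}\cong\Phi_{\mathbf r_i}$ for all $i$. Conversely, every sequence obtained by mutations arises in this way.
\end{lemma}

\begin{proof}
By \eqref{eq:hurwitz} and Theorem~\ref{thm:known}(2), mutations correspond to Hurwitz moves. These moves permute a finite set, so their inverses are composites of moves. We conclude by Theorem~\ref{thm:known}(1).
\end{proof}

We say that such a sequence \emph{lifts} the factorization. Set
$$\cL=\langle\cD(k)\mid k<0\rangle,\qquad\cU=\cL^\perp,\qquad\cU_b=\Phi_b(\cU)\quad(b\in\Br).$$
By \eqref{eq:weights} we have $\cD\subseteq\cU$.

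\begin{lemma}\label{lem:aisle}
Let $(E_1,\dots,E_n)$ lift $c=r_1\cdots r_n$, and let $w=r_{l+1}\cdots r_n$. Then
$$\cU_{\mathbf w}=\cU\cap\{E_{l+1},\dots,E_n\}^\perp.$$
\end{lemma}

\begin{proof}
Let $E$ be one of the $E_i$. By \eqref{eq:weights} and Lemma~\ref{lem:duality} we have $T_EE\cong\Sigma E(1)$. Hence $T_E(\cL)$ contains $E(k)$ for all $k\leq0$. For $M\in\cL$, the cone of $M\to T_EM$ lies in $\langle E(k)\mid k\leq0\rangle$, by \eqref{eq:weights}. It follows that $T_E(\cL)=\langle E,\cL\rangle$.

For $i<j$ we have $T_{E_i}E_j\cong L_{E_i}E_j$. So descending induction on $l$ gives
$$T_{E_{l+1}}\cdots T_{E_n}(\cL)=\langle E_{l+1},\dots,E_n,\cL\rangle.$$
It remains to take orthogonals.
\end{proof}

\begin{definition}
For $u\in\NC$ and $w=u^{-1}c$, we set $\cD_u=\cD\cap\cU_{\mathbf w}$.
\end{definition}

By Lemma~\ref{lem:aisle} and \eqref{eq:perp}, for \emph{any} lift of \emph{any} reduced factorization of $c$ with $u=r_1\cdots r_l$, we have
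\begin{equation}\label{eq:Du}
\cD_u=\cD\cap\{E_{l+1},\dots,E_n\}^\perp=\langle E_1,\dots,E_l\rangle.
\end{equation}
In particular, for a reflection $r\leq c$ we have $\cD_r=\langle E_r\rangle$, where $E_r$ is exceptional and unique up to shift. Mutations can move any term of a sequence to the front without changing it. So every lift of $r_1\cdots r_n$ is, up to shifts, $(E_{r_1},\dots,E_{r_n})$.

\begin{coro}\label{cor:hurwitz}
The map $(r_1,\dots,r_n)\mapsto(E_{r_1},\dots,E_{r_n})$ is a bijection from the reduced factorizations of $c$ to the iterated mutations of $(P_1,\dots,P_n)$, taken up to shifts. For $u,v\in\NC$, we have $\cD_u\subseteq\cD_v$ if and only if $u\leq v$.
\end{coro}

\begin{proof}
The functor $T_{E_r}$ acts on $V$ as $r$. By the definition of twists, the class of $E_r$ therefore spans $\Fix(r)^\perp$. So $E_r$ determines $r$, which proves the first claim.

By (F1) and \eqref{eq:Du}, the classes of the objects of $\cD_u$ span $\Fix(u)^\perp$. Hence $\cD_u\subseteq\cD_v$ implies $u\leq v$, again by (F1). The converse follows from \eqref{eq:Du}.
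\end{proof}

\begin{lemma}\label{lem:bound}
Let $r\neq r'$ be reflections with $rr'\leq c$, and let $m'$ be the order of $rr'$. Then $[E_{r'},E_r]=0$ and $\delta[E_r,E_{r'}]\leq2\cos(\pi/m')$.
\end{lemma}

\begin{proof}
The pair $(r,r')$ begins a reduced factorization of $c$, so $(E_r,E_{r'})$ is exceptional. After $m'$ Hurwitz moves, $(r,r')$ returns to itself. The integer $m$ of Lemma~\ref{lem:ranktwo} is therefore at most $m'$.
\end{proof}

Suppose that $W_u$ is reducible, and write $u=u_1\cdots u_p$ according to its irreducible factors. Lemma~\ref{lem:bound} with $m'=2$ shows that the $\cD_{u_i}$ are mutually orthogonal. Thus
\begin{equation}\label{eq:sum}
\cD_u=\cD_{u_1}\oplus\dots\oplus\cD_{u_p}.
\end{equation}

In the derived category of a Dynkin quiver, every indecomposable object is exceptional. This fails in $\cD_u$, even when $W_u$ is real. The next proposition serves as a substitute.

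\begin{prop}\label{prop:real}
Let $u,v\in\NC$, with $W_u$ irreducible and real. If $\cD_u\cap\cD_v\neq0$, then some reflection lies below both $u$ and $v$.
\end{prop}

\begin{proof}
Let $0\neq M\in\cD_u\cap\cD_v$. By \eqref{eq:Du}, there is an object $N$ with $\cD_v=\cD\cap N^\perp$. In particular $[N,M]=0$. Assume that no reflection lies below both $u$ and $v$. By Corollary~\ref{cor:hurwitz}, we then have $[N,E_r]\neq0$ for all reflections $r\leq u$.

By (F2), there is a Coxeter generating set $(r_i)_{i\in I_1\sqcup I_0}$ of $W_u$ such that
$$u=\prod_{i\in I_1}r_i\prod_{i\in I_0}r_i,$$
where the factors of each product commute. By Lemma~\ref{lem:bound}, the objects $E_{r_i}$ form two blocks $\sE_1$ and $\sE_0$, which generate $\cD_u$. Every member of every $\sE_k$ is a shift of some $E_r$ with $r\leq u$. Hence Lemma~\ref{lem:reflection} gives $\mu_{k+1}+\mu_{k-1}=H\mu_k$ for all $k\geq1$.

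Let $2\,\mathrm{Id}-H'$ be the symmetric Cartan matrix of $W_u$. By Lemma~\ref{lem:bound} we have $H\leq H'$ entrywise. The Cartan matrix is positive definite, so $H'$ has a positive eigenvector $p$ with eigenvalue $\lambda<2$. The numbers $a_k=p\cdot\mu_k$ are non-negative and satisfy
$$a_{k+1}+a_{k-1}\leq\lambda a_k\qquad(k\geq1).$$
Since $M\neq0$, we have $a_0+a_1>0$. A non-negative concave sequence is non-decreasing, so $a_k\geq a_1>0$ for $k\geq1$. The second differences are then at most $-(2-\lambda)a_1$. Hence $a_k$ tends to $-\infty$, a contradiction.
\end{proof}

\begin{thm}[Intersections]\label{thm:meet}
For all $u,v\in\NC$, we have $\cD_u\cap\cD_v=\cD_{u\wedge v}$.
\end{thm}

\begin{proof}
The inclusion $\supseteq$ is clear. We prove the other one by induction on the length of $w=u\vee v$.

First suppose that some reflection $r$ lies below $u$ and $v$. Let $M\in\cD_u\cap\cD_v$. Both $u$ and $v$ have reduced factorizations ending with $r$. So \eqref{eq:perp} gives $L_{E_r}M\in\cD_{ur}\cap\cD_{vr}$. Since $ur,vr\leq wr<w$, the induction hypothesis gives $L_{E_r}M\in\cD_{ur\wedge vr}\subseteq\cD_{u\wedge v}$. As $E_r\in\cD_{u\wedge v}$, we get $M\in\cD_{u\wedge v}$.

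In general, let $M\in\cD_u\cap\cD_v$ be indecomposable. We may replace $u$ and $v$ by minimal elements below them whose categories contain $M$. If this decreases the join, we are done by induction. We may also assume that $u,v<w$.

By \eqref{eq:sum} and minimality, $W_u$ and $W_v$ are irreducible. By (F1), each of $u$ and $v$ then lies below one irreducible factor of $w$. By \eqref{eq:sum} this is the same factor for both, since $M\neq0$. Hence $W_w$ is irreducible.

If $W_u$ or $W_v$ is real, Proposition~\ref{prop:real} brings us back to the first case. Otherwise, take $u'$ and $v'$ as in Lemma~\ref{lem:common}. The first case gives $M\in\cD_{u'\wedge v'}$. The elements $u$ and $u'\wedge v'$ lie below $u'<w$, so $M\in\cD_{u\wedge v'}$ by induction. The elements $u\wedge v'$ and $v$ lie below $v'<w$, so $M\in\cD_{u\wedge v}$ by induction again.
\end{proof}

\section{Faithfulness}

In this section, we recover the lattice $\Br^+$ from the subcategories $\cU_b$. By Lemma~\ref{lem:aisle}, for a reflection $r\leq c$ we have $\cU_{\mathbf r}=\cU\cap E_r^\perp$, and this category does not contain $E_r\in\cU$. Therefore
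\begin{equation}\label{eq:strict}
\cU_{ab}\subsetneq\cU_a\qquad\text{for }a\in\Br\text{ and }1\neq b\in\Br^+.
\end{equation}

\begin{prop}\label{prop:join}
For all $a,b\in\Br^+$, we have $\cU_a\cap\cU_b=\cU_{a\vee b}$.
\end{prop}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:strict}. Let $M\in\cU_a\cap\cU_b$.

First let $a=\mathbf r$ and $b=\mathbf r'$ be lifts of reflections, and set $w=r\vee r'$. There is a triangle $M'\to M\to M''$ with $M'\in\cD$ and $M''\in\cD^\perp$. So $[E,M]\cong[E,M']$ for all $E\in\cD$. By Lemma~\ref{lem:aisle} and \eqref{eq:Du}, for $u\in\NC$ we have $M\in\cU_{\mathbf u}$ if and only if $M'\in\cD_{cu^{-1}}$. The map $u\mapsto cu^{-1}$ is an order-reversing bijection of $\NC$. Theorem~\ref{thm:meet} thus gives $M'\in\cD_{cr}\cap\cD_{cr'}=\cD_{cw^{-1}}$, that is, $M\in\cU_{\mathbf w}$.

In general, we argue by induction on the length of $a\vee b$. We may assume that $a,b\neq1$. If $a$ and $b$ have a common left divisor $\mathbf r$, we apply $\Phi_{\mathbf r}^{-1}$ and use the induction hypothesis. Otherwise, choose lifts of reflections $\mathbf r$ dividing $a$ and $\mathbf r'$ dividing $b$ on the left, and set $g=\mathbf r\vee\mathbf r'$. By the first part, $M\in\cU_g$.

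The elements $a$ and $g$ have the common left divisor $\mathbf r$, and their join divides $a\vee b$. So $M\in\cU_{a\vee g}$. The elements $a\vee g$ and $b$ have the common left divisor $\mathbf r'$, and their join is $a\vee b$. So $M\in\cU_{a\vee b}$.
\end{proof}

\begin{thm}[Faithfulness]\label{thm:faithful}
Let $g\in\Br$. Then $\Phi_g(\cU)\subseteq\cU$ if and only if $g\in\Br^+$, and $\Phi_g(\cU)=\cU$ if and only if $g=1$. In particular, the action of $\Br$ on $\cC$ is faithful.
\end{thm}

\begin{proof}
Write $g=a^{-1}b$ with $a,b\in\Br^+$, and assume that $\Phi_g(\cU)\subseteq\cU$. Then $\cU_b\subseteq\cU_a$, so $\cU_{a\vee b}=\cU_b$ by Proposition~\ref{prop:join}. By \eqref{eq:strict}, this forces $a\vee b=b$. Hence $a$ divides $b$ on the left, and $g\in\Br^+$. The remaining assertions follow from \eqref{eq:strict}.
\end{proof}

\end{document}
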